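\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Maskin Meets Selten:\\ Ordinal Nash Implementation by Finite Mechanisms without Transfers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maskin's sufficiency theorem for Nash implementation relies on an integer game. The known general way of removing that game, while controlling mixed equilibria, uses money and knowledge of cardinal utilities. We show that neither is needed when preferences are diverse. On a diverse domain of strict preferences, a social choice correspondence is exactly implementable in mixed-strategy Nash equilibria by a finite lottery mechanism, for all von Neumann--Morgenstern utilities at once, if and only if it is Maskin monotonic. A single diverse domain contains all but an exponentially small fraction of the profiles of a large society. Moreover, every domain becomes diverse once a panel of advisers is added, whose size depends only on the number of alternatives. Some restriction is indispensable: on the unrestricted domain, Maskin's theorem is false for finite mechanisms. Our mechanism makes the agents themselves generate trembles whenever an undesirable outcome could occur.
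\end{abstract}

\section{Introduction}

A designer wants to choose an alternative as a function of the agents' preferences, which the agents know and she does not. Maskin (1999) showed when she can do so with a game whose Nash equilibrium outcomes are exactly the desirable ones. A monotonicity condition is necessary, and with three or more agents and no veto power it is sufficient. The theorem asks very little of the environment. It uses no money, it refers only to ordinal rankings, and it covers mixed equilibria whatever the agents' attitudes to risk.

Its weak point is the mechanism, which removes unwanted equilibria by a contest in which the largest integer wins. Jackson (1992) objected to such devices and asked what can be implemented without them when mixed strategies are taken into account. Chen, Kunimoto, Sun and Xiong (2022; henceforth CKSX) gave an answer for quasilinear environments: a finite mechanism implements every monotonic rule, provided that the designer can impose transfers and knows each agent's cardinal utility function at each state. The question remains for Maskin's own setting, in which she has neither.

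Our main result (Theorem \ref{main}) answers it on a large class of domains, which we call \emph{diverse}. On a diverse domain, Maskin monotonicity is necessary and sufficient for implementation by a finite mechanism with lotteries. The mechanism uses no transfers, on or off the equilibrium path, and works for every cardinal representation of the rankings. Every desirable alternative is the outcome of a pure equilibrium, and no mixed equilibrium gives positive probability to an undesirable one.

Diversity restricts only three fixed groups of agents, and it places no condition on the rule. It holds, for instance, on a domain containing almost all preference profiles of a large society. It also holds when the rankings of the public are completely unrestricted and the designer adds a panel of advisers with suitably varied tastes. The advisers are unpaid, their preferences need not enter the rule, and their number does not grow with the public.

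Diversity cannot simply be dropped. Theorem \ref{impossible} shows that on the unrestricted domain no finite mechanism implements efficient choice subject to a supermajority requirement, although that rule is monotonic and satisfies no veto power. Nor can a finite mechanism make all its equilibria individually rational and efficient.

The obstacle to a positive result is that, without cardinal information, no probability is negligible. An agent may care overwhelmingly about an alternative that occurs with probability $\eps$. A designer therefore cannot add a little noise to elicit preferences, or use a fixed penalty to outweigh a small temptation. We proceed differently. We first build games of perfect information that, \emph{under backward induction}, select the desired alternative and punish lies in the sense of stochastic dominance. These games have other Nash equilibria, which rest on non-credible threats. Trembles in the sense of Selten (1975) would remove the threats, but would also destroy exactness. We therefore let the agents produce the trembles. If an undesirable outcome has positive probability, certain pairs of agents find themselves playing matching pennies, and one cell of their game starts play at a randomly chosen node. Every threat is then tested, backward induction takes hold, and the undesirable outcome is ruled out. When only desirable outcomes occur, no tremble is needed.

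We give two extensions. Expected utility can be replaced by any preference that respects stochastic dominance, and agents outside the three groups may have indifferences of the kind found in matching and assignment problems.

Section \ref{literature} reviews earlier work and Section \ref{prelim} sets up the model. Section \ref{result} contains the two theorems, Section \ref{extensions} the extensions, and Section \ref{conclusion} some open questions. Proofs not given in the text are in the appendix.

\section{Related Literature}\label{literature}

The closest paper is CKSX, which builds on the finite mechanisms of Abreu and Matsushima (1992, 1994). From it we take the plan of making any undesirable equilibrium activate a truth-eliciting lottery, which in turn contradicts the equilibrium. In CKSX the contradiction is enforced by transfers. The October 2021 arXiv version of that paper also contains an ordinal result, but its mechanism is infinite and still uses transfers.

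The requirement that one mechanism work for all cardinal representations is studied by Mezzetti and Renou (2012a), whose sufficiency theorem uses an integer game. Mezzetti and Renou (2012b) obtain finite mechanisms in separable environments, where agents can be punished individually, for rules that always include one agent's favorite outcome in the range. Bochet (2007), Beno\^{\i}t and Ok (2008) and Xiong (2022) use lotteries without transfers, but retain integer games. Chatterji, Kunimoto and Ramos (2023) use finite mechanisms without transfers and without knowledge of risk attitudes, but tolerate undesirable mixed equilibria that are worse for the agents than the desirable outcome. Jackson, Palfrey and Srivastava (1994) and Sj\"ostr\"om (1994) avoid integer games by refining Nash equilibrium. We use no refinement and tolerate no undesirable equilibrium.

Our building blocks have precedents. Lemma \ref{trees} belongs to the theory of implementation by backward induction (Herrero and Srivastava, 1992). Its two-state step uses chains of preference reversals, as in Abreu and Sen (1990). The passage from a few states to all states is in the spirit of Srivastava and Trick (1996) and Horan (2012) on voting trees, and of the interpolation theorem of Baker and Pixley (1975). Unravelling a sequence of reports from the last lie is an idea of Glazer and Perry (1996).

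On the negative side, Jackson (1992, Example 4) gives a monotonic rule for two agents that no finite mechanism implements. Theorem \ref{impossible} applies under the full hypotheses of Maskin's theorem. Its proof uses a game between two teams; the case in which one team is a single player is covered by von Stengel and Koller (1997).

\section{Preliminaries}\label{prelim}

\subsection{Environment}

There is a set $\I$ of $I$ agents and a finite set $A$ of $d\geq 3$ alternatives. A \emph{state} $\theta$ is a profile of strict rankings $(\succ_i^\theta)_{i\in\I}$ of $A$, and a \emph{domain} $\Theta$ is a nonempty set of states. The agents know the state and the designer knows only $\Theta$. Write $L_i(a,\theta)$ for the set consisting of $a$ and all alternatives that $i$ ranks below $a$ at $\theta$. We identify each alternative with the degenerate lottery on it.

A profile $u=(u_i)_{i\in\I}$ of functions on $A$ \emph{represents} $\theta$ if $u_i(x)>u_i(y)$ exactly when $x\succ_i^\theta y$. We extend $u_i$ to lotteries by taking expectations. A \emph{social choice correspondence} (SCC) $F$ assigns a nonempty set $F(\theta)\subseteq A$ to each $\theta\in\Theta$.

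\subsection{Mechanism and Solution}

A \emph{finite mechanism} consists of finite message sets $M_i$ and an outcome function $g:M\to\Delta(A)$, where $M=\prod_i M_i$. Together with $u$, it defines a finite game.

\begin{definition}\label{def-impl}
A finite mechanism \textbf{ordinally implements} $F$ if, for every $\theta\in\Theta$ and every $u$ representing $\theta$:
\begin{enumerate}
\item[(i)] for each $a\in F(\theta)$, there is a pure Nash equilibrium $m$ with $g(m)=a$;
\item[(ii)] every Nash equilibrium, pure or mixed, yields an alternative in $F(\theta)$ with probability one.
\end{enumerate}
\end{definition}

\subsection{Maskin Monotonicity}\label{mono}

\begin{definition}
$F$ is \textbf{Maskin monotonic} if $a\in F(\theta')$ whenever $a\in F(\theta)$ and $L_i(a,\theta)\subseteq L_i(a,\theta')$ for all $i$. It satisfies \textbf{no veto power} if $F(\theta)$ contains every alternative ranked first by at least $I-1$ agents.
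\end{definition}

With three or more agents, these two properties suffice for implementation by an infinite mechanism, mixed equilibria included (Maskin, 1999; Maskin and Sj\"ostr\"om, 2002, Section 4.3).

Monotonicity is necessary for Definition \ref{def-impl}. Let $a\in F(\theta)$ and let $u$ represent $\theta$. For $s=1,2,\dots$, form $u^s$ by adding $s$ to $u_i(x)$ whenever $x\succ_i^\theta a$. Each $u^s$ represents $\theta$. As $M$ is finite, one profile $m$ with $g(m)=a$ is an equilibrium for infinitely many $s$. Hence
\begin{equation}\label{lower}
\text{every deviation from $m$ by an agent $i$ yields a lottery on $L_i(a,\theta)$.}
\end{equation}
If $L_i(a,\theta)\subseteq L_i(a,\theta')$ for all $i$, then $m$ is an equilibrium for every representation of $\theta'$, and so $a\in F(\theta')$.

\subsection{Diverse Domains}

A set $W$ of at least twelve agents is \emph{balanced} at $\theta$ if:
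\begin{enumerate}
\item[(B1)] for any distinct $x$ and $y$, more than $2/5$ of $W$ prefer $x$ to $y$;
\item[(B2)] in any set of three alternatives, each is ranked first by at most $2/5$ of $W$, and last by at most $2/5$ of $W$.
\end{enumerate}
For example, a set containing two agents with each ranking is balanced.

\begin{definition}
A domain is \textbf{diverse} if there are disjoint sets of agents $V$, $C_1$ and $C_2$ such that:
\begin{enumerate}
\item[(D1)] at every state and in each of $C_1$ and $C_2$, every alternative is the best of some member and the worst of some member;
\item[(D2)] for any three states, not necessarily distinct, some $W\subseteq V$ is balanced at all three.
\end{enumerate}
\end{definition}

We call the members of $V$ \emph{voters}, and $C_1$ and $C_2$ \emph{committees}. The designer need not know which member holds which ranking. Nothing is assumed about the remaining agents. A subset of a diverse domain is diverse, and no veto power holds vacuously on a diverse domain.

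\begin{proposition}\label{examples}
\begin{enumerate}
\item[(a)] (Almost all profiles.) Let $k=\lfloor I/3\rfloor\geq 12$. There is a diverse domain that omits a fraction at most $d^3e^{-k/113}+4de^{-k/d}$ of all profiles.
\item[(b)] (Advisers.) There is a list of $2d+\lceil 340\ln d\rceil$ rankings such that every domain becomes diverse when agents with these rankings are added.
\item[(c)] (Arbitrary cultures.) Let $\pi$ be a distribution over rankings with full support. There is $c>0$ with the following property. Draw at most $e^{cI}$ profiles, with all rankings independent and distributed as $\pi$. With probability tending to one as $I\to\infty$, the profiles that differ from some draw in at most $cI$ agents form a diverse domain.
\end{enumerate}
\end{proposition}

Part (c) shows that diversity does not require society as a whole to be evenly divided.

\section{Main Result}\label{result}

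\begin{theorem}\label{main}
On a diverse domain, an SCC is ordinally implementable by a finite mechanism if and only if it is Maskin monotonic.
\end{theorem}

Necessity was shown in Section \ref{mono}. We construct the mechanism in Section \ref{mechanism} and prove sufficiency in Section \ref{proof}. Section \ref{without} shows what goes wrong without diversity.

\subsection{The Mechanism}\label{mechanism}

Fix a diverse domain and a monotonic SCC $F$. A \emph{selection} is a function $f$ with $f(\theta)\in F(\theta)$ for every $\theta$; it need not be monotonic. A preliminary vote allows us to treat one selection at a time.

\begin{lemma}\label{union}
Suppose that for every selection $f$ there is a finite mechanism which satisfies condition (ii) of Definition \ref{def-impl} and which, for every $\theta$ and every $u$ representing $\theta$, has a pure equilibrium with outcome $f(\theta)$. Then a finite mechanism ordinally implements $F$.
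\end{lemma}

From now on we fix $f$. The construction has two building blocks, \emph{trees} and \emph{demotions}.

\subsubsection{Trees}

A \emph{tree} is a finite binary rooted tree whose leaves are labelled by alternatives and whose other nodes are each assigned to an agent. Define the \emph{value} of a node at $\theta$ by backward induction. The value of a leaf is its label. The value of a node assigned to $i$ is the better, for $i$, of the values of its two children. A move at a node is \emph{correct} at $\theta$ if it leads to a child with the same value. The tree \emph{computes} $e:\Theta\to A$ if its root has value $e(\theta)$ at every $\theta$.

\begin{lemma}\label{trees}
Every function $e:\Theta\to A$ is computed by some tree.
\end{lemma}

\subsubsection{Ballots and Demotions}

Each voter casts $T=60d$ ballots, and each ballot names a state. All $K=T|V|$ ballots are cast simultaneously, but we number them in $T$ consecutive \emph{rounds}, each containing one ballot of every voter. Write $b=(b_1,\dots,b_K)$ for the profile of ballots. Ballot $\ell$ is a \emph{lie} at $\theta$ if $b_\ell\neq\theta$.

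To \emph{demote} a lottery $p$ for agent $i$ at $\theta$, draw $y$ from $p$ and then draw uniformly from $L_i(y,\theta)$. Given $\theta$ and $b$, define lotteries $p_0,\dots,p_K$ as follows. Set $p_0=f(\theta)$. If ballot $\ell$ is not a lie, set $p_\ell=p_{\ell-1}$. Otherwise let $p_\ell$ be the demotion of $p_{\ell-1}$ for the owner of the ballot. Put $h(\theta,b)=p_K$. A lie is \emph{effective} if $p_\ell\neq p_{\ell-1}$.

Suppose that ballot $\ell$ is a lie by $i$, and let $u$ represent $\theta$. Then:
\begin{enumerate}
\item[(P1)] The support of $p_\ell$ consists of the support of $p_{\ell-1}$ and all alternatives that $i$ ranks below some element of it. In particular, supports never shrink and always contain $f(\theta)$.
\item[(P2)] The lie is effective unless $p_{\ell-1}$ is degenerate on $i$'s worst alternative. If it is effective, then $u_i(p_{\ell-1})>u_i(p_\ell)$ and $p_\ell$ is not degenerate.
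\item[(P3)] If $p_{\ell-1}$ has full support, then $u_i(p_{\ell-1})-u_i(p_\ell)\geq d^{-K}(\max u_i-\min u_i)$.
\end{enumerate}
The first two properties are immediate. For (P3), induction shows that every positive probability in $p_{\ell-1}$ is at least $d^{-(\ell-1)}$. The demotion thus moves at least $d^{-\ell}$ from $i$'s best alternative to his worst, and moves nothing upward.

Let $D_\theta$ be the set of ballot profiles such that, for every lie $\ell$ at $\theta$, the lottery $p_{\ell-1}$ does not have full support. This set contains $(\theta,\dots,\theta)$. Let $R_\theta\supseteq D_\theta$ be the set of profiles obtained from an element of $D_\theta$ by changing the ballots of at most one voter. Write $D=\bigcup_\theta D_\theta$.

\begin{lemma}\label{regions}
The sets $R_\theta$, $\theta\in\Theta$, are pairwise disjoint.
\end{lemma}

When $b\in R_\varphi$, the mechanism will treat $\varphi$ as the reported state.

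\subsubsection{Message Space}

For every ballot profile $b$ and every $e:\Theta\to A$, take a separate copy $\T_{b,e}$ of a tree computing $e$. For every state $\varphi$ and $c\in\{1,2\}$, use (D1) to choose a \emph{sponsor} $j_c(\varphi)\in C_c$ who ranks $f(\varphi)$ first at $\varphi$. For each other member $k$ of $C_c$ there is a \emph{channel} $(\varphi,c,k)$, in which $k$ is the sponsor's \emph{partner}.

A message of agent $i$ specifies:
\begin{enumerate}
\item his ballots, if he is a voter;
\item a move at each of his nodes in every tree $\T_{b,e}$;
\item for every state $\varphi$, a \emph{challenge} $x_i^\varphi\in L_i(f(\varphi),\varphi)$;
\item for each channel he sponsors, a \emph{proposal} $t\in A$ and whether the channel is \emph{open} or \emph{closed};
\item for each channel in which he is the partner, whether he \emph{flags} it.
\end{enumerate}
A channel is \emph{triggered} if it is both open and flagged. Committee members cast no ballots, so under any mixed strategy profile the choices made in the channels are independent of $b$.

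\subsubsection{Allocation Rule}

Fix $0<\eps<d^{-K}/12$. Given a message profile $m$ with ballots $b$, define two lotteries.

For the first, draw $e:\Theta\to A$ with probability $\prod_{\theta\in\Theta}h(\theta,b)(e(\theta))$, and follow the moves in $m$ from the root of $\T_{b,e}$ to a leaf. Call the resulting lottery $q(m)$. Since $e(\theta)$ has distribution $h(\theta,b)$,
\begin{equation}\label{computes}
q(m)=h(\theta,b)\quad\text{if all moves in $m$ are correct at $\theta$.}
\end{equation}

The second is the \emph{tremble} $\tau(m)$. With probability $1/2$, it selects an alternative uniformly. Otherwise it selects a node uniformly from all nodes of all the trees, and follows the moves in $m$ from that node to a leaf. Thus $\tau(m)$ depends only on the moves, and gives every alternative probability at least $1/(2d)$.

To obtain $g(m)$, start from $p=q(m)$ and apply three rules in order.

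\medskip
\noindent\textbf{Rule 1.} If $b\in R_\varphi$, replace $p$ by
\[
(1-\eps)p+\frac{\eps}{I+1}\Bigl(f(\varphi)+\sum_{i\in\I}x_i^\varphi\Bigr).
\]

\noindent\textbf{Rule 2.} If $b\notin D$, replace $p$ by $(1-\eps)p+\eps\tau(m)$.

\medskip
\noindent Write $r(m)$ for the lottery obtained after Rules 1 and 2.

\medskip
\noindent\textbf{Rule 3.} If $b\in R_\varphi$, draw uniformly one channel of $\varphi$ from each committee, draw uniformly an order for the two, and pass $r(m)$ through them in that order. A channel with proposal $t$ turns an \emph{input} $p$ into the following output:
\[
\begin{array}{l|cc}
 & \text{not flagged} & \text{flagged}\\ \hline
\text{closed} & (1-\eps)p+\eps t & (1-2\eps)p+2\eps t\\
\text{open} & (1-2\eps)p+2\eps t & (1-2\eps)p+2\eps\tau(m)
\end{array}
\]

The output of a drawn channel enters the final lottery with a weight between $1-2\eps$ and $1$. Neither this weight nor the input depends on the choices made in that channel.

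Averaging over the draws, we can write
\begin{equation}\label{form}
g(m)=\gamma(m)\,q(m)+\alpha(m)\,\tau(m)+\rho(m),\qquad \gamma(m)\geq 1-6\eps,
\end{equation}
where the nonnegative vector $\rho(m)$ collects the probability placed on $f(\varphi)$, the challenges and the proposals. The terms $\gamma$, $\alpha$ and $\rho$ do not depend on the moves. They depend on $b$ only through which of the sets $D_\varphi$ and $R_\varphi$ contain it. The weight $\alpha$ of the tremble does not depend on the challenges either, and
\begin{equation}\label{alpha}
\alpha(m)>0\iff b\notin D,\ \text{ or }\ b\in R_\varphi\text{ and some channel of $\varphi$ is triggered.}
\end{equation}

Rule 3 is the source of the endogenous trembles. Suppose that $t$ is best for the sponsor and worst for the partner, and that the input differs from $t$. The sponsor wants to open a channel that is not flagged. The partner wants to flag an open channel but not a closed one. As we show next, they cannot then avoid triggering it.

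\subsection{Proof of Theorem \ref{main}}\label{proof}

We verify the hypothesis of Lemma \ref{union}. Fix the true state $\theta$ and a representation $u$. Lies and correct moves always refer to $\theta$. We begin with the voters' incentives.

\begin{claim}\label{lastlie}
Suppose that all moves in $m$ are correct and that the last lie in $m$ is cast by $i$. Replacing that ballot by $\theta$ weakly raises $i$'s payoff, and does so strictly if the lie is effective.
\end{claim}

\begin{proof}
Let the last lie be ballot $\ell$. By (\ref{computes}), the change turns $q$ from $p_\ell$ into $p_{\ell-1}$. If $b\in D_\theta$, the new ballot profile is also in $D_\theta$. Then $\gamma$, $\alpha$, $\rho$ and $\tau$ are unchanged, and (P2) applies. If $b\notin D_\theta$, then $p_{\ell-1}$ has full support by (P1). By (P3) and (\ref{form}), the gain is at least $(d^{-K}-12\eps)(\max u_i-\min u_i)>0$.
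\end{proof}

Consider the profile in which all ballots name $\theta$, all moves are correct, all challenges and proposals for each $\varphi$ equal $f(\varphi)$, and all channels are closed and not flagged. Its outcome is $f(\theta)$. To see that it is an equilibrium, take any deviation by $i$. As the others move correctly, the leaf reached from any node is no better for $i$ than the value of that node. By (\ref{form}), restoring his correct moves cannot hurt him. By Claim \ref{lastlie}, neither can removing his lies, from the last to the first. We may therefore assume that $b=(\theta,\dots,\theta)$ and $q=f(\theta)$. If $i$ is a sponsor for $\theta$, then $f(\theta)$ is his best alternative. Otherwise every channel of $\theta$ remains closed with proposal $f(\theta)$, and the outcome is a mixture of $f(\theta)$ and $x_i^\theta\in L_i(f(\theta),\theta)$. In neither case does he gain.

Now fix an arbitrary Nash equilibrium $\sigma$. Probabilities refer to $\sigma$ and the draws in Rule 3. A message is \emph{used} if it has positive probability; every used message is a best response. We show that the outcome lies in $F(\theta)$ in three steps.

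\medskip
\noindent\textbf{Step 1}: \emph{Contagion of trembles}. If trembles occur at all, no agent can prevent them by his choice among his used messages.

\noindent\textbf{Step 2}: \emph{Backward induction}. If trembles occur, the outcome is $f(\theta)$.

\noindent\textbf{Step 3}: \emph{No challenge}. If trembles do not occur, the outcome lies in $F(\theta)$.

\subsubsection*{Step 1: Contagion of Trembles}

\begin{claim}\label{pennies}
Fix $\varphi$ and $c$. Let $t$ be the best alternative of $j=j_c(\varphi)$ at $\theta$, and let $k\in C_c$ rank $t$ last at $\theta$. Suppose that, conditional on each used message of $k$, there is positive probability that $b\in R_\varphi$ and channel $(\varphi,c,k)$ is drawn with an input other than $t$. Then this channel is triggered with positive probability.
\end{claim}

\begin{proof}
Suppose that it is never triggered. Then $j$'s proposal has positive weight whenever the channel is drawn, so every used message of $j$ proposes $t$.

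First, $k$ never flags. If some used message of $k$ did, then by independence $j$ would never open. Removing the flag would shift weight $\eps$ from $t$, which is $k$'s worst alternative, to the input. By hypothesis this would be a strict gain.

Second, take a used message of $j$ that closes the channel. Opening it would shift weight $\eps$ from the input to $t$, which is $j$'s best alternative. Hence, conditional on this message, the input equals $t$ whenever the channel is drawn. As the input sometimes differs from $t$, the sponsor opens with positive probability.

Now let $k$ add a flag to one of his used messages. When $j$ closes, the input is $t$ and nothing changes. When $j$ opens, weight $2\eps$ moves from $t$ to $\tau$, which has full support. So $k$ gains strictly, a contradiction.
\end{proof}

An agent who knew that his own message prevents trembles could attach non-credible threats to it at no cost. The two committees, and the gap between $D_\varphi$ and $R_\varphi$, are there to exclude this.

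\begin{claim}\label{contagion}
If $\Pr(\alpha>0)>0$, then $\Pr(\alpha>0\mid m_i)>0$ for every agent $i$ and every used message $m_i$.
\end{claim}

\begin{proof}
We first show that if $\Pr(b\in R_\varphi,\ \alpha>0)>0$, then \emph{each} committee has a channel of $\varphi$ that is triggered with positive probability. Suppose that $C_c$ has none. By (\ref{alpha}), the following event has positive probability: $b\in R_\varphi$, and either $b\notin D$ or a channel of $\varphi$ in the other committee is triggered. This event does not depend on the messages of $C_c$. On it, each channel of $\varphi$ in $C_c$ receives an input with full support for some draw in Rule 3. By (D1), a partner $k$ as in Claim \ref{pennies} exists, and that claim gives a contradiction.

Now fix $i$ and $m_i$. Take a profile $m^*$ of used messages with $\alpha(m^*)>0$. Let $b^*$ be its ballots, and let $b'$ be the ballots of $(m_i,m^*_{-i})$. If $b'\notin D$, then $\alpha(m_i,m^*_{-i})>0$ and we are done. Otherwise $b'\in D_\varphi$ for some $\varphi$, and hence $b^*\in R_\varphi$. Choose a committee that does not contain $i$. By the previous paragraph, two of its members have used messages that trigger a channel of $\varphi$. Substituting these into $(m_i,m^*_{-i})$ leaves the ballots equal to $b'$ and makes $\alpha$ positive.
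\end{proof}

\subsubsection*{Step 2: Backward Induction}

Throughout this step, assume that $\Pr(\alpha>0)>0$, and write $a=f(\theta)$.

\begin{claim}\label{moves}
All moves in all used messages are correct.
\end{claim}

\begin{proof}
Otherwise there is a node at which some used message $m_i$ moves incorrectly, while all used messages move correctly at every node below it. Correct this one move in $m_i$. Against any used messages of the others, and from any starting node, the leaf reached is either unchanged or improves for $i$. It improves strictly when play starts at the node in question. So $u_i(q)$ weakly rises and $u_i(\tau)$ strictly rises, while the other terms in (\ref{form}) are unchanged. By Claim \ref{contagion}, $i$ gains strictly.
\end{proof}

\begin{claim}\label{ballots}
With probability one, $b\in D_\theta$ and $r=a$.
\end{claim}

\begin{proof}
Suppose that effective lies occur with positive probability. Let $\ell$ be the largest index at which one does, and let $m_i$ be the message of its owner in a profile where it does. Replace ballot $\ell$ in $m_i$ by $\theta$, and consider any used messages of the others.

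If the lie at $\ell$ is effective in this profile, then $p_\ell$ is not degenerate. By (P2), any later lie would be effective too. So $\ell$ is the last lie, and $i$ gains strictly by Claims \ref{lastlie} and \ref{moves}. If the lie at $\ell$ is not effective, then $p_{\ell-1}$ is degenerate, and so equals $a$. No later lie is effective, so $p_0=\dots=p_K=a$, both before and after the change. Both ballot profiles then lie in $D_\theta$, and the outcome is unchanged. The first case has positive probability, so $m_i$ is not a best response.

Hence no effective lies occur. With probability one, $b\in D_\theta$ and $q=a$, and Rule 2 does not apply. Each challenge $x_i^\theta$ has positive weight and affects nothing else, and $a$ is $i$'s unique best element of $L_i(a,\theta)$. So all these challenges equal $a$, and $r=a$.
\end{proof}

It remains to check that the two committees cannot sustain each other's trembles.

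\begin{claim}\label{quiet}
With probability one, $g=a$.
\end{claim}

\begin{proof}
Only the channels of $\theta$ matter, and both sponsors rank $a$ first. A proposal that has positive weight with positive probability must therefore be $a$. By Claim \ref{ballots}, it suffices to show that no channel of $\theta$ is ever triggered.

Let $\eta$ be the largest probability with which such a channel is triggered, and suppose that $\eta>0$. Take a channel attaining $\eta$, with sponsor $j$. Its partner flags with probability at least $\eta$. Normalize $u_j(a)=1$ and $\min u_j=0$. In a used message of $j$ that opens the channel, let him instead close it and propose $a$. Condition on this channel being drawn.

When the partner flags, weight $2\eps$ moves from $\tau$ to $a$. Since $u_j(\tau)\leq 1-1/(2d)$, the gain is at least $\eps(1-2\eps)/d$. When the partner does not flag, weight $\eps$ moves from $a$ to the input. The input equals $a$ unless it has passed through a triggered channel of the other committee. This happens with probability at most $\eta$, and the input then puts at most $2\eps$ on alternatives other than $a$. The expected loss is thus at most $2\eps^2\eta$. The net gain is at least
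\[
\eps\eta\Bigl(\frac{1-2\eps}{d}-2\eps\Bigr),
\]
which is positive because $\eps<1/(12d)$. This contradiction shows that $\eta=0$.
\end{proof}

\subsubsection*{Step 3: No Challenge}

Now assume that $\alpha=0$ with probability one. Then $b\in D$ with probability one, and the next claim completes the proof.

\begin{claim}\label{nochallenge}
If $\Pr(b\in R_\varphi)>0$, then $f(\varphi)\in F(\theta)$, and $g=f(\varphi)$ with probability one on the event $b\in R_\varphi$.
\end{claim}

\begin{proof}
Fix $c$. Let $t$ be the best alternative of $j_c(\varphi)$ at $\theta$, and let $k\in C_c$ rank $t$ last at $\theta$. Let $E$ be the event that $b\in R_\varphi$ and $r\neq t$. We show that $\Pr(E)=0$.

Suppose instead that $\Pr(E\mid m_k')>0$ for some used message $m_k'$. Then $\Pr(E\mid m_k)>0$ for \emph{every} used message $m_k$. To see this, suppose that $\Pr(E\mid m_k)=0$. Modify $m_k$ by copying from $m_k'$ the challenge $x_k^\varphi$ and the moves in all trees $\T_{b,e}$ with $b\in R_\varphi$. Agent $k$ casts no ballots and his choices in the channels are unchanged, so $\alpha$ remains zero. The outcome is a positive multiple of $r$ plus a remainder, and neither the multiple nor the remainder changes. When $b\notin R_\varphi$, the lottery $r$ is unchanged. When $b\in R_\varphi$, it changes from $k$'s worst alternative to what it would be under $m_k'$. This is a strict gain, a contradiction.

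Channel $(\varphi,c,k)$ has input $r$ whenever it is drawn first. By Claim \ref{pennies}, it is triggered with positive probability. By (\ref{alpha}), this contradicts $\alpha=0$. So $\Pr(E)=0$.

Write $a=f(\varphi)$. By Rule 1, $r$ gives positive probability to $a$ and to each challenge. Since $r=t$ on the event $b\in R_\varphi$, we conclude that $t=a$, and that $x_i^\varphi=a$ for all $i$ on this event. This holds for both values of $c$, so both sponsors rank $a$ first at $\theta$. No channel of $\varphi$ is triggered, so they always propose $a$. Hence $g=a$ on this event.

Finally, each agent $i$ has a used message with $x_i^\varphi=a$ under which $b\in R_\varphi$ has positive probability. He could replace this challenge by any element of $L_i(a,\varphi)$ without affecting anything else. As he does not gain by doing so, $L_i(a,\varphi)\subseteq L_i(a,\theta)$. Since $a\in F(\varphi)$, Maskin monotonicity gives $a\in F(\theta)$.
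\end{proof}

\subsection{Implementation without Diversity}\label{without}

Fix a status quo $a_0\in A$ and an integer quota $\kappa$. Let $F_\kappa(\theta)$ be the set of Pareto efficient alternatives that either equal $a_0$ or are preferred to $a_0$ by at least $\kappa$ agents. For $\kappa\leq I$ this set is nonempty, because either $a_0$ is efficient or an efficient alternative Pareto dominates it. The SCC $F_\kappa$ is Maskin monotonic, and it satisfies no veto power if $\kappa\leq I-1$. For $\kappa=I$, it consists of the individually rational and efficient alternatives.

\begin{theorem}\label{impossible}
Let $\Theta$ be the set of all profiles, and let $I/2+1\leq\kappa\leq I$. No finite mechanism satisfies condition (ii) of Definition \ref{def-impl} for $F_\kappa$. In particular, for every $I\geq4$, monotonicity and no veto power do not suffice for implementation by a finite mechanism.
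\end{theorem}

The proof rests on a fact about games between two teams. If a team holds its opponents to zero in every equilibrium, then it has a joint message that does so unconditionally.

\begin{lemma}\label{teams}
Let $H\subseteq\I$ and $P:M\to[0,\infty)$, with $M$ finite. Consider the game in which each member of $H$ minimizes the expectation of $P$ and each other agent maximizes it. If this expectation is zero in every Nash equilibrium, then there is $m_H$ such that $P(m_H,m_{-H})=0$ for all $m_{-H}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{impossible}]
Suppose that a finite mechanism satisfies (ii). Let $H$ be any set of $I-\kappa+1$ agents. Take an injective $w:A\to[0,\infty)$ with $w(a_0)=0$. Give utility $-w$ to the members of $H$ and utility $w$ to the others. At the corresponding state, only $\kappa-1$ agents prefer anything to $a_0$, so every equilibrium yields $a_0$. By Lemma \ref{teams} with $P=w\circ g$, the coalition $H$ has a joint message that forces $a_0$.

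Since $2(I-\kappa+1)\leq I$, there are two disjoint such coalitions. Let both send their forcing messages. Any unilateral deviation leaves one of these joint messages intact, so the profile is an equilibrium with outcome $a_0$ at every state. This includes states at which $a_0$ is Pareto dominated, a contradiction.
\end{proof}

By Theorem \ref{main} and Proposition \ref{examples}(b), each of these rules becomes implementable by a finite mechanism once advisers are added, even though the rule ignores their preferences.

\section{Extensions}\label{extensions}

\subsection{Beyond Expected Utility}

Call a preference over $\Delta(A)$ \emph{consistent} with a ranking if it strictly prefers one lottery to another whenever the first differs from the second and first-order stochastically dominates it. In an equilibrium, each agent chooses a mixed strategy that is optimal for his preference over the induced lotteries.

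\begin{proposition}\label{noneu}
A finite mechanism that ordinally implements $F$ satisfies conditions (i) and (ii) of Definition \ref{def-impl} for all preferences consistent with the rankings.
\end{proposition}

\subsection{Indifferences}

In matching and assignment problems, an agent ranks his own possible assignments strictly and is indifferent between allocations that give him the same one. His indifferences therefore do not vary with the state. For such preferences, let $L_i(a,\theta)$ denote the weak lower contour set.

\begin{proposition}\label{ties}
Theorem \ref{main} continues to hold if agents outside $V\cup C_1\cup C_2$ have weak orders, provided that each of them has the same indifference relation at every state.
\end{proposition}

\section{Concluding Remarks}\label{conclusion}

On diverse domains, finite mechanisms deliver the whole conclusion of Maskin's theorem, with no money and no knowledge of risk attitudes. On the unrestricted domain they do not. Whether integer games can be dispensed with thus depends on the preferences that society may hold.

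We have not characterized the implementable rules on domains that are not diverse, and Theorem \ref{impossible} shows that further conditions are needed there. Our mechanism uses lotteries, and we do not know whether a deterministic one would do. It is also very large: the theorem identifies what finite mechanisms can achieve, and leaves open how simply they can achieve it.

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{examples}}

(a) Fix disjoint sets $V$, $C_1$ and $C_2$ of size $k$. The profiles at which $V$ is balanced and (D1) holds form a diverse domain. Draw a profile uniformly. Balance consists of $d(d-1)+6\binom d3\leq d^3$ inequalities, each bounding a share whose mean is $1/2$ or $1/3$. By Hoeffding's inequality, each fails with probability at most $e^{-2k/15^2}\leq e^{-k/113}$. Condition (D1) consists of $4d$ requirements, each failing with probability $(1-1/d)^k\leq e^{-k/d}$.

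(b) For $k=\lceil340\ln d\rceil$ we have $d^3e^{-k/113}<1$. By the bound in (a), a balanced list of $k$ rankings exists. Use it for $V$. For each committee, use the $d$ cyclic shifts of one ranking.

(c) Let $\mu>0$ be the smallest probability of a ranking, and let $c=\mu^6/20$. Fix disjoint groups $V$, $C_1$ and $C_2$ of size $k=\lfloor I/3\rfloor$. Take three draws, not necessarily distinct, together with a group and a ranking. By Hoeffding's inequality, except with probability $e^{-\mu^6k/2}$, at least $\mu^3k/2$ members of the group hold that ranking in all three draws. There are at most $3\,d!\,e^{3cI}$ such choices, so with probability tending to one this holds for all of them. For large $I$ we have $\mu^3k/2-3cI\geq2$. Hence, for any three states of the domain and any ranking, each group has two members who hold that ranking at all three states. This gives (D1) and (D2). \qed

\subsection{Proof of Lemma \ref{union}}

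Let $G_f$ be the mechanism for $f$. Each agent first names a selection. A profile $s$ of names determines a selection $f_s$: the one named by a strict majority, or a fixed selection if there is none. Each agent also submits, for every $s$, a message for $G_{f_s}$. The outcome is that of $G_{f_s}$ at the realized $s$.

Take an equilibrium and a profile $s$ that has positive probability. Conditional on $s$, the messages submitted for $s$ are independent across agents. An agent can change his message for $s$ without affecting the outcome at any other profile of names. So these messages form an equilibrium of $G_{f_s}$, which gives (ii).

For (i), let $a\in F(\theta)$ and choose $f$ with $f(\theta)=a$. Let all agents name $f$ and, for every $s$ with $f_s=f$, submit the same pure equilibrium of $G_f$ with outcome $a$. Since $I\geq3$, no agent can change the selection, so this is an equilibrium. \qed

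\subsection{Proof of Lemma \ref{trees}}

We show by induction on $|\Sigma|$ that, for every nonempty $\Sigma\subseteq\Theta$ and every $e$, some tree has value $e(\theta)$ at each $\theta\in\Sigma$. If $|\Sigma|=1$, a leaf will do.

\medskip
\noindent\emph{Two states.} Let $\Sigma=\{\varphi,\theta\}$, and let $W$ be balanced at both states. Call $(x,y)$ \emph{attainable} if some tree has value $x$ at $\varphi$ and $y$ at $\theta$. Every pair $(x,x)$ is attainable. Since the states differ, some agent ranks two alternatives in opposite ways at $\varphi$ and $\theta$. Letting him choose between them gives an attainable pair of distinct alternatives.

We claim that if $(x,y)$ is attainable and $x\neq y$, then $(x,z)$ is attainable for every $z$. We may assume that $z\notin\{x,y\}$. More than $2/5$ of $W$ prefer $x$ to $z$ at $\varphi$, and at most $2/5$ rank $z$ below both $x$ and $y$ at $\theta$. So some $i\in W$ has $x\succ_i^\varphi z$, and also $z\succ_i^\theta x$ or $z\succ_i^\theta y$. Let $i$ choose between the leaf $z$ and a tree attaining $(x,x)$ in the first case, or $(x,y)$ in the second. The new tree attains $(x,z)$. Exchanging the roles of the two states shows that $(z,y)$ is also attainable for every $z$.

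Now fix an attainable $(x,y)$ with $x\neq y$. For each $x'\neq y$, the pair $(x',y)$ is attainable, and hence so is every $(x',z)$. To cover $x'=y$, pick $v\notin\{x,y\}$. Then $(x,v)$ is attainable, hence so is $(y,v)$, and hence so is every $(y,z)$. Thus all pairs are attainable.

\medskip
\noindent\emph{Three or more states.} Pick distinct $\theta_1,\theta_2,\theta_3\in\Sigma$, and let $W$ be balanced at all three. For $s=1,2,3$, the induction hypothesis gives a tree $\T_s$ that agrees with $e$ on $\Sigma\setminus\{\theta_s\}$. Let $z_s$ be its value at $\theta_s$. If $z_s=e(\theta_s)$ for some $s$, we are done. Otherwise, let $W_s$ be the set of members of $W$ who prefer $e(\theta_s)$ to $z_s$ at $\theta_s$. Each $W_s$ contains more than a third of $W$, so some agent belongs to two of them, say $W_1$ and $W_2$. Let him choose between $\T_1$ and $\T_2$. At $\theta_1$ he chooses $\T_2$, whose value is $e(\theta_1)$. At $\theta_2$ he chooses $\T_1$, whose value is $e(\theta_2)$. At the other states of $\Sigma$ both trees agree with $e$. \qed

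\subsection{Proof of Lemma \ref{regions}}

Let $W$ be balanced at $\theta$, and write $w=|W|$. For any nonempty $B\subsetneq A$, at most $2w/5$ members of $W$ rank all of $B$ below all of $A\setminus B$. Indeed, if $A\setminus B$ has at least two elements, these members all rank a fixed element of $B$ last in a fixed triple. If $A\setminus B$ has one element, they all rank it first in a fixed triple. In both cases (B2) applies.

Let $b\in D_\theta$ contain a lie at $\theta$, and consider only the ballots preceding the last lie. Along these ballots the support of $p_\ell$ never becomes full. Call a round \emph{heavy} if, among these ballots, it contains lies by more than $2w/5$ members of $W$. The support grows strictly during a heavy round. For if it stayed equal to some $B$, then by (P1) every liar in the round would rank all of $B$ below all of $A\setminus B$. So there are at most $d-2$ heavy rounds.

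It follows that, in any $b\in D_\theta$, the members of $W$ cast at most $(d-2)w+2wT/5+1$ lies at $\theta$. In any $b\in R_\theta$ they cast at most $T$ more.

Suppose that $b\in R_\theta\cap R_\varphi$ with $\theta\neq\varphi$, and choose $W$ balanced at both states. Each of its $wT$ ballots is a lie at $\theta$ or at $\varphi$. Therefore
\[
wT\leq2\bigl[(d-2)w+2wT/5+1+T\bigr],\quad\text{that is,}\quad T(w/5-2)\leq2(d-2)w+2.
\]
Since $w\geq12$, we have $w/5-2\geq w/30$. With $T=60d$, the left side of the last inequality is at least $2dw$, a contradiction. \qed

\subsection{Proof of Lemma \ref{teams}}

Suppose that for every $m_H$ there is $m_{-H}$ with $P(m_H,m_{-H})>0$. Extend $P$ to mixed profiles by taking expectations. For $0<\delta\leq1/(2|M|)$, require each agent outside $H$ to put probability at least $\delta$ on every message, and leave the members of $H$ unrestricted. Let $\sigma$ be an equilibrium of this perturbed game. Our supposition gives $P(\sigma)>0$.

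If $i\in H$, every $m_i$ in the support of $\sigma_i$ satisfies $P(m_i,\sigma_{-i})=P(\sigma)$. If $i\notin H$, best responses carry probability at least $1/2$ and $P\geq0$, so $P(m_i,\sigma_{-i})\leq2P(\sigma)$ for every $m_i$.

Choose $m$ with $\sigma(m)P(m)\geq P(\sigma)/|M|$. For every $i$,
\[
2P(\sigma)\,\sigma_i(m_i)\geq\sigma_i(m_i)P(m_i,\sigma_{-i})\geq\sigma(m)P(m)\geq P(\sigma)/|M|.
\]
Hence $\sigma_i(m_i)\geq1/(2|M|)$ for every $i$. It follows that $P(\sigma)\geq(2|M|)^{-I}P_{\min}$, where $P_{\min}$ is the smallest positive value of $P$ on $M$. This bound does not depend on $\delta$. Any limit point of these equilibria as $\delta\to0$ is therefore a Nash equilibrium of the original game with positive expected $P$, a contradiction. \qed

\subsection{Proof of Proposition \ref{noneu}}

For each $a\in F(\theta)$, the profile in (\ref{lower}) yields $a$, and $a$ stochastically dominates the result of any deviation, pure or mixed. This gives (i).

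For (ii), let $\sigma$ be an equilibrium for some consistent preferences, and fix $i$. For $s=1,\dots,d-1$, let $Q(m_i,s)$ be the change in the probability of $i$'s top $s$ alternatives when he deviates from $\sigma_i$ to $m_i$. No mixed deviation strictly dominates, so no nonnegative combination of the rows of $Q$ is nonnegative and nonzero. By Farkas' lemma, there is a strictly positive vector $\lambda$ with $Q\lambda\leq0$. Let $u_i(x)$ be the sum of the $\lambda_s$ over those $s$ for which $x$ is among $i$'s top $s$ alternatives. Then $u_i$ represents $i$'s ranking, and $\sigma_i$ is a best response under $u_i$. So $\sigma$ is a Nash equilibrium for a representation of $\theta$, and its outcomes lie in $F(\theta)$. \qed

\subsection{Proof of Proposition \ref{ties}}

The proof of necessity is unchanged. For sufficiency, note that two distinct states still differ by a strict reversal for some agent. In the trees of Lemma \ref{trees}, an agent outside $V$ moves only between two leaves on which he has such a reversal. He is then not indifferent between them at any state. So values are well defined, and an incorrect move is still strictly worse for the mover.

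Restrict $x_i^\varphi$ to $f(\varphi)$ and the alternatives that $i$ ranks strictly below it at $\varphi$. Then Claim \ref{ballots} holds as before. In Claim \ref{nochallenge}, we obtain that every alternative strictly below $a$ at $\varphi$ lies in $L_i(a,\theta)$. Alternatives indifferent to $a$ at $\varphi$ remain so at $\theta$, and hence $L_i(a,\varphi)\subseteq L_i(a,\theta)$. Every other use of strict preferences concerns voters or committee members. \qed

\end{document}
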